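\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\begin{document}
\title{\Large Properly colored Hamilton cycles in edge-colored complete graphs: the obstacles up to a bounded number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The edge-colored complete graphs with a properly colored Hamilton path are completely understood. For cycles no characterization is known once three colors are allowed, although Li found one for colorings without monochromatic triangles. We prove a structural theorem without that restriction. There is an absolute constant $K$ with the following property. Suppose that every vertex has more than $K$ edges outside any two colors, and that deleting at most $K$ vertices always leaves a graph with a properly colored Hamilton path and no degenerate set. Then there is a properly colored Hamilton cycle. With a larger $K$, the cycle can be made to contain any prescribed properly colored linear forest of bounded size. For this stronger conclusion, the conditions on paths and degenerate sets are necessary up to the value of the constant.
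\end{abstract}

\section{Introduction}
In an \emph{edge-colored graph} $G$, every edge $e$ carries a color $col(e)\in\mathbb N$. A subgraph is \emph{properly colored} (\emph{PC}) if no two of its edges at a common vertex have the same color, and \emph{monochromatic} if all its edges have one color. We write $\delta^c(G)$ for the least number of colors seen at a vertex, and $\Delta^{mon}(G)$ for the largest number of edges of one color at a vertex. A \emph{linear forest} is a union of vertex-disjoint paths. We say that $G$ is \emph{covered by $d$ PC paths} if $V(G)$ can be partitioned into at most $d$ PC paths, single vertices being allowed.

Which edge-colored complete graphs have a PC Hamilton cycle? For paths, the answer reduces to a matching problem.

\begin{theorem}[Feng, Giesen, Guo, Gutin, Jensen and Rafiey \cite{Feng}]\label{thm:Feng}
An edge-colored complete graph has a PC Hamilton path if and only if its vertex set can be partitioned into one PC path and any number of PC cycles.
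\end{theorem}

For cycles, Saad \cite{Saad} gave a characterization when there are two colors. With three or more colors, finding a characterization and determining the complexity are long-standing problems \cite{Benkouar,GutinKim}. Li \cite{Li} solved the case without monochromatic triangles, where a PC Hamilton path always exists by a theorem of Barr \cite{Barr}. That solution uses the following notion from \cite{LLZ}.

\begin{definition}
A nonempty set $D\subseteq V(G)$ is a \emph{degenerate set} if there is a map $f:D\to\mathbb N$ such that every edge meeting $D$ has an end $v\in D$ for which $f(v)$ is the color of that edge. The case $D=V(G)$ is allowed. A graph with no degenerate set is \emph{non-degenerate}.
\end{definition}

Li proved that if an edge-colored $K_n$ with $n\ge4$ has no monochromatic triangle and no degenerate set $D\ne V(G)$, then every vertex lies in PC cycles of all lengths from $4$ to $n$, apart from one coloring of $K_5$. For general colorings there are at least three different obstacles.

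\begin{exam}\label{ex:parity}
If only two colors are used, every PC cycle is even. So there is no PC Hamilton cycle when $n$ is odd.
\end{exam}

\begin{exam}\label{ex:deg}
If $D\neq V(G)$ is a degenerate set, then no PC cycle uses an edge leaving $D$. Indeed, such a cycle would have more edges meeting $D$ than vertices in $D$, while each $v\in D$ lies on at most one of its edges of color $f(v)$.
\end{exam}

\begin{exam}\label{ex:clique}
Let $V(G)=A\cup B$ with $|B|=m\geq3$ and $|A|=2m+1$. Give the edges inside $A$ one color, and give every other edge a color of its own. This graph is non-degenerate and has a PC Hamilton path. It has no PC Hamilton cycle, since every vertex of $A$ would need an edge to $B$. After $j$ vertices of $B$ are deleted, it cannot be covered by $j$ PC paths.
\end{exam}

We show that every non-Hamiltonian coloring exhibits one of these three features, up to a bounded number of vertices. To exclude the first, call $G$ \emph{$K$-trichromatic} if, for every vertex $v$ and any two colors, more than $K$ edges at $v$ have neither of these colors. Then $\delta^c(G-S)\ge3$ whenever $|S|\le K$.

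\begin{theorem}\label{thm:main}
For all integers $t\ge0$ and $d\ge1$ there is a constant $K=K(t,d)$ such that every $K$-trichromatic edge-colored complete graph $G$ satisfies one of the following:\\
$(a)$ every PC linear forest with at most $t$ edges lies in a PC Hamilton cycle;\\
$(b)$ for some set $S$ of at most $K$ vertices, $G-S$ has a degenerate set;\\
$(c)$ for some set $S$ of at most $K$ vertices, $G-S$ is not covered by $d$ PC paths.
\end{theorem}

For $t=0$, statement $(a)$ says that $G$ has a PC Hamilton cycle. For $t=1$, it also gives a PC Hamilton path between any two vertices. The constant does not depend on $n$ or on the number of colors, and the theorem applies to graphs in which $n-\Delta^{mon}(G)$ is bounded.

The next theorem is a converse. It shows that, up to the values of the constants, $(b)$ and $(c)$ are exactly the obstacles to $(a)$.

\begin{theorem}\label{thm:converse}
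Let $s\ge0$ and $K=8s+4$. Let $G$ be a $K$-trichromatic edge-colored complete graph in which every PC linear forest with at most $K$ edges lies in a PC $2$-factor. Then for every set $S$ of at most $s$ vertices, $G-S$ is non-degenerate and has a PC $2$-factor.
\end{theorem}

Section \ref{sec:add} contains consequences and a comparison with earlier work. Section \ref{sec:prelim} develops the matching tools, and Section \ref{sec:proof} proves the two theorems.

\section{Additional results and analyses}\label{sec:add}
By Theorem \ref{thm:Feng}, a complete graph with a PC $2$-factor has a PC Hamilton path. So Theorem \ref{thm:converse} with $s=K(t,1)$, followed by Theorem \ref{thm:main}, gives a counterpart of Theorem \ref{thm:Feng} for cycles.

\begin{cor}
For every $t$ there is a constant $K$ such that the following holds for every $K$-trichromatic edge-colored complete graph. If every PC linear forest with at most $K$ edges lies in a PC $2$-factor, then every PC linear forest with at most $t$ edges lies in a PC Hamilton cycle.
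\end{cor}

Lemma \ref{lem:cover} below shows that a complete graph with no monochromatic $K_\omega$ is covered by $4^\omega$ PC paths. Hence Li's principle, that degenerate sets are what prevents Hamiltonicity, extends in a robust form from triangles to all cliques.

\begin{cor}\label{cor:clique}
Let $K=K(t,4^\omega)$, and let $G$ be a $K$-trichromatic edge-colored complete graph with no monochromatic $K_\omega$. If $G-S$ is non-degenerate whenever $|S|\le K$, then every PC linear forest with at most $t$ edges lies in a PC Hamilton cycle.
\end{cor}

This resembles a theorem of Yeo \cite{Yeo}: a $k$-strong multipartite tournament whose parts have at most $k$ vertices is Hamiltonian.

Bollob\'as and Erd\H{o}s \cite{BE} conjectured that $\Delta^{mon}(G)<\lfloor n/2\rfloor$ forces a PC Hamilton cycle. Fujita and Magnant \cite{FM} conjectured that $\delta^c(G)\ge(n+1)/2$ forces PC cycles of all lengths through every vertex. Lo \cite{Lo} obtained a PC Hamilton cycle under both conditions with an error term $o(n)$, and Behague, Di Braccio, Granet and Lo \cite{BDGL} extended this to almost complete graphs. Theorem \ref{thm:main} gives a constant error term and allows prescribed edges.

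\begin{cor}\label{cor:BE}
Let $K=K(t,3)$, and let $G$ be an edge-colored $K_n$ with $n\ge2$. If $\Delta^{mon}(G)\le n/2-K-1$ or $\delta^c(G)\ge n/2+K+1$, then every PC linear forest with at most $t$ edges lies in a PC Hamilton cycle.
\end{cor}
\begin{proof}
Since $\delta^c(G)+\Delta^{mon}(G)\le n$, we may assume the first condition. Then $G$ is $K$-trichromatic. Let $|S|\le K$, and put $H=G-S$ and $m=|V(H)|$. We have $\Delta^{mon}(H)\le m/2-1$, so $H$ is covered by three PC paths by Lemma \ref{lem:cover}. A degenerate set $D$ of $H$ would meet at least $|D|(m-1)/2$ edges. Some $v\in D$ would then have at least $(m-1)/2$ edges of color $f(v)$, which is impossible.
\end{proof}

Our results fall short of an exact characterization, and they do not settle the conjecture of Gutin and Kim \cite{GutinKim} that the PC Hamilton cycle problem for complete graphs is polynomial. Graphs that satisfy $(b)$ or $(c)$, or that are not $K$-trichromatic, may or may not be Hamiltonian. They include the graphs whose whole vertex set is degenerate. These correspond to multipartite tournaments, for which Bang-Jensen, Gutin and Yeo \cite{BGY} gave a polynomial algorithm. Our constants are large, and we do not recover Li's conclusion about cycles of all lengths.

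\section{Preliminaries}\label{sec:prelim}
From now on $G$ is an edge-colored $K_n$ with vertex set $V$. A \emph{port} is a pair $(v,\kappa)$ consisting of a vertex and a color. Its \emph{degree} is the number of edges at $v$ whose color is not $\kappa$. A PC path with at least one edge has two ports, each formed by an endvertex and the color of the path edge at it. Ports $(u,\kappa)$ and $(v,\lambda)$ with $u\ne v$ are \emph{joinable} if $col(uv)\notin\{\kappa,\lambda\}$. Two disjoint PC paths with joinable ports can be concatenated into one PC path.

\begin{lemma}\label{lem:path}
Let $C_1,\dots,C_m$ be disjoint PC cycles in $G$, with $m\geq1$, and let $\theta$ be a color. Then there is a PC path with vertex set $\bigcup_i V(C_i)$ in which neither end edge has color $\theta$.
\end{lemma}
\begin{proof}
Choose an edge $uv$ of $C_1$, of color $\theta$ if possible. The two edges next to it on $C_1$ do not have color $\theta$. To the complete graph on $\bigcup_i V(C_i)$ add two vertices $x,y$, all of whose edges have color $\theta$. Replace $uv$ by $xu$ and $vy$, and apply Theorem \ref{thm:Feng}. The resulting Hamilton path must have ends $x$ and $y$. Delete them.
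\end{proof}

We use a standard translation of PC subgraphs into matchings (see \cite{BG,GutinKim}). Suppose that all colors under consideration lie in $\{1,\dots,c\}$, where $c\ge3$. In the auxiliary graph $\hat G$, each $v\in V$ has $2c-2$ \emph{nodes}: the ports $(v,1),\dots,(v,c)$, and $c-2$ \emph{fillers}, each adjacent to all these ports. An edge $uv$ of color $\kappa$ gives an edge between $(u,\kappa)$ and $(v,\kappa)$. Matchings of $\hat G$ that cover all fillers correspond to PC subgraphs of maximum degree at most $2$. At a vertex of degree $j$, exactly $2-j$ ports are left uncovered.

For $X\subseteq V(\hat G)$, let $o(X)$ be the number of odd components of $\hat G-X$. By the Tutte--Berge formula \cite{LP}, a maximum matching misses exactly $\max_X(o(X)-|X|)$ nodes. Call $X$ \emph{normal} if every $v\in V$ is of one of four types:
\begin{itemize}
\item \emph{whole}: no node of $v$ is in $X$;
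\item \emph{split}: the nodes of $v$ in $X$ are exactly its fillers;
\item \emph{marked}: exactly one node of $v$ is in $X$, and it is a port $(v,f(v))$;
\item \emph{full}: the nodes of $v$ in $X$ are exactly its $c$ ports.
\end{itemize}

\begin{lemma}\label{lem:normal}
For every $X_0\subseteq V(\hat G)$ there is a normal set $X$ that contains all ports of $X_0$ and satisfies $o(X)-|X|\ge o(X_0)-|X_0|$.
\end{lemma}
\begin{proof}
Among the sets with the last two properties, choose $X$ with the fewest fillers and, subject to this, the most ports.

Suppose that $v$ is not split and has $p\ge1$ fillers in $X$. Remove them from $X$. If all ports of $v$ are in $X$, these fillers become isolated. Otherwise they merge with the components containing ports of $v$. If $p<c-2$, there is only one such component, so $o(X)$ drops by at most $1\le p$. If $p=c-2$, some port of $v$ is in $X$, so there are at most $c-1$ such components. When there are $c-1$ odd ones, the merged component is odd. So again $o(X)$ drops by at most $p$. This contradicts the choice of $X$.

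Now suppose that $v$ has no filler and exactly $j$ ports in $X$, where $2\le j<c$. Add its other $c-j$ ports to $X$. This isolates $c-2$ fillers and removes $2c-2-j$ nodes from one component. Thus $o(X)$ grows by at least $c-2$ if $j$ is even, and by at least $c-3$ if $j$ is odd. In both cases it grows by at least $c-j$, again a contradiction.
\end{proof}

Fix a normal set $X$, and let \emph{component} mean a component of $\hat G-X$. Let $Z$ be the set of marked vertices, $J$ the set of full vertices, and $P=V\setminus(Z\cup J)$. The vertices give \emph{units} to components as follows. The nodes outside $X$ of a whole or marked vertex lie in one component. A whole vertex gives two units to that component, and a marked vertex gives one. A split vertex gives one unit for each of its ports, to the component containing that port. Full vertices give nothing.

For $W\subseteq V$, let $r_Q(W)$ be the number of units that the component $Q$ receives from $W$, and put
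\begin{equation}\label{eq:sigma}
\sigma(W)=|J\cap W|-|P\cap W|+\sum_Q\lfloor r_Q(W)/2\rfloor .
\end{equation}
Deleting a marked or full vertex from $W$ does not increase $\sigma(W)$.

\begin{lemma}\label{lem:sigma}
We have $2\sigma(V)=|X|-o(X)$. If $G[W]$ is covered by $d$ PC paths, then $\sigma(W)\ge-d$.
\end{lemma}
\begin{proof}
Let $W$ contain $n_1$ whole, $n_2$ split, $n_3$ marked and $n_4$ full vertices. Its nodes include $x=(c-2)n_2+n_3+cn_4$ nodes of $X$. The fillers of full vertices are isolated in $\hat G-X$. In any other component $Q$, the number of nodes of $W$ has the parity of $r_Q(W)$. So the number of components containing an odd number of nodes of $W$ is
\[
o=(c-2)n_4+\sum_Q\bigl(r_Q(W)-2\lfloor r_Q(W)/2\rfloor\bigr).
\]
Since $\sum_Qr_Q(W)=2n_1+cn_2+n_3$, we obtain $x-o=2\sigma(W)$. A cover of $G[W]$ by $d$ PC paths gives a matching on the nodes of $W$ that misses at most $2d$ of them. Hence $o\le x+2d$.
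\end{proof}

Call an edge of $G$ \emph{inner} if the corresponding edge of $\hat G$ avoids $X$. The two ends of an inner edge give units to a common component. Every edge of $G[P]$ is inner. In particular, all whole vertices lie in one component $Q^*$.

We often estimate $\sigma(W)$ for $W\subseteq P$ in the following way. Let $\mathcal E$ be a family of components, including $Q^*$ if it exists. Give a unit of $Q$ the value $1/2$ if $Q\in\mathcal E$, and the value $\lfloor r_Q(W)/2\rfloor/r_Q(W)$ otherwise. Let $val(v)$ be the total value of the units of $v$. Then
\begin{equation}\label{eq:val}
\sigma(W)\ge\sum_{v\in W}\bigl(val(v)-1\bigr)-|\mathcal E|/2 .
\end{equation}
A whole vertex has value $1$. At a split vertex $v$, each color seen in $G[W]$ contributes at least $1/3$, because its port lies in a component with $r_Q(W)\geq2$. If the color occurs on at least three edges of $G[W]$ at $v$, then $r_Q(W)\ge4$ and it contributes at least $2/5$. In particular, $val(v)\ge1$ whenever $v$ sees at least three colors in $G[W]$.

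\begin{lemma}\label{lem:cover}
$(i)$ If $G$ has no monochromatic $K_\omega$, where $\omega\ge2$, then $G$ is covered by $4^\omega$ PC paths.\\
$(ii)$ If $\Delta^{mon}(G)\le n/2-1$, then $G$ is covered by three PC paths.
\end{lemma}
\begin{proof}
Choose a normal set $X$ that maximizes $o(X)-|X|$. Some matching covers all fillers, so some maximum matching does. Therefore, if $\sigma(V)\ge-m$, then $G$ has a spanning PC subgraph consisting of at most $m$ paths and some cycles. By Lemma \ref{lem:path}, $G$ is then covered by $m+1$ PC paths.

$(i)$ Let $P_2$ be the set of vertices that see at most two colors in $G[P]$. By \eqref{eq:val}, $\sigma(V)\ge\sigma(P)\ge-|P_2|-1/2$. Suppose that $|P_2|\ge4^{\omega-1}$. By repeatedly picking a vertex and keeping its larger color neighborhood, we find $v_1,\dots,v_{2\omega-2}\in P_2$ and colors $\gamma_i$ with $col(v_iv_j)=\gamma_i$ for $i<j$. The last vertex sees at most two colors, so $\omega-1$ of $\gamma_1,\dots,\gamma_{2\omega-3}$ coincide. This gives a monochromatic $K_\omega$. Hence $|P_2|<4^{\omega-1}$, and $(i)$ follows.

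$(ii)$ Every port has degree at least $n/2$. We show that $\sigma(V)\ge-5/2$, which suffices because $\sigma(V)$ is an integer. List the components as $Q_1,Q_2,\dots$ in non-increasing order of $r_Q(P)$, adding empty ones if needed, and put $s=r_{Q_5}(P)$. Apply \eqref{eq:val} to $W=P$ and $\mathcal E=\{Q^*,Q_1,\dots,Q_4\}$. We are done unless some split vertex $v$ has $val(v)<1$.

Such a vertex sees at most two colors in $G[P]$. If it sees two, the port of one of them lies outside $Q_1,\dots,Q_4$. So there is a color $\alpha$ that appears on all but at most $s$ edges of $G[P]$ at $v$. The component of $(v,\alpha)$ shows that $r_{Q_1}(P)\ge|P|-s$. The degree of $(v,\alpha)$ gives $n/2\le|J|+|Z|+s$, that is, $|P|\le|J|+|Z|+2s$.

Let $Z_1$ be the set of marked vertices whose unit goes to one of $Q_1,\dots,Q_4$. Put $Z_2=Z\setminus Z_1$ and $\zeta=\max_Qr_Q(Z_2)$. We claim that
\begin{equation}\label{eq:P}
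|P|\le|J|+|Z_1|+\zeta+2s .
\end{equation}
If $Z_2=\emptyset$, this was just shown. Otherwise, average the degrees of the ports $(z,f(z))$ over $z\in Z_2$. An edge from $z$ to $P$ that is counted must be inner, so $z$ has at most $s$ such edges. An edge inside $Z_2$ is counted at both ends only if it is inner, and then both ends lie in one component. Thus $n/2\le|J|+|Z_1|+s+(|Z_2|+\zeta)/2$, which is \eqref{eq:P}.

Finally, keep in \eqref{eq:sigma} only $Q_1,\dots,Q_4$ and, if $\zeta>0$, a component attaining $\zeta$. By \eqref{eq:P},
\[
2\sigma(V)\ge2|J|-2|P|+\bigl(|Z_1|+(|P|-s)+3s-4\bigr)+(\zeta-1)\ge-5.\qedhere
\]
\end{proof}

The next lemma is the only place in the proof of Theorem \ref{thm:main} where we use that $(b)$ and $(c)$ fail. For a set $Y$ of ports, let $Y_v$ be the set of colors $\kappa$ with $(v,\kappa)\in Y$.

\begin{lemma}\label{lem:extend}
Let $Y$ be a set of $y$ ports, where $y$ is even and $|Y_v|\le2$ for all $v$. Let $K\ge15y+12d$. Suppose that $G$ is $K$-trichromatic, and that $G-S$ is non-degenerate and covered by $d$ PC paths whenever $|S|\le K$. Then $G$ has a spanning PC subgraph in which every vertex $v$ has degree $2-|Y_v|$ and lies on no edge with a color in $Y_v$.
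\end{lemma}
\begin{proof}
We need a perfect matching of $\hat G-Y$, a graph of even order. Suppose there is none. By Tutte's theorem and Lemma \ref{lem:normal}, there is a normal set $X\supseteq Y$ with
\begin{equation}\label{eq:Tutte}
o(X)\ge|X|-y+2 .
\end{equation}
Thus $\sigma(V)\le y/2-1$. We first show that almost all vertices are whole.

Start with $W=V$. As long as deleting at most four vertices from $W$ can lower $\sigma(W)$, do so. By Lemma \ref{lem:sigma}, $\sigma(W)\ge-d$ while $|V\setminus W|\le K$. So the process stops after fewer than $y/2+d$ steps, with $|V\setminus W|\le2y+4d-4$. By \eqref{eq:sigma}, $W$ now contains no full vertex, and no two marked vertices of $W$ give their units to the same component.

Call a marked vertex of $W$ \emph{active} if it lies on an inner edge of $G[W]$. The other end of such an edge belongs to $P$. Suppose that $z$ and $z'$ are distinct active vertices, with components $Q$ and $Q'$ and inner edges $zu$ and $z'u'$. If some $p\in P\cap W$ gives units to both $Q$ and $Q'$, then deleting $z,z',p$ lowers $\sigma(W)$. Otherwise $u\ne u'$, and the edge $uu'$ shows that $u$ and $u'$ give units to a third component. Deleting $z,z',u,u'$ then lowers three of the terms $\lfloor r_Q(W)/2\rfloor$, while $|P\cap W|$ drops by only two. Both cases contradict the choice of $W$.

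So there is at most one active vertex, and we delete it from $W$. Every edge of $G[W]$ that meets $Z$ now has color $f(z)$ for one of its ends $z\in Z$. Since $G[W]$ is non-degenerate, $Z\cap W=\emptyset$. Hence $W\subseteq P$.

Each vertex sees at least three colors in $G[W]$. If it sees exactly three, each of them occurs on at least three of its edges, because $G$ is $K$-trichromatic. So every split vertex of $W$ has value at least $6/5$ in \eqref{eq:val}, where we take $\mathcal E=\{Q^*\}$. As $\sigma(W)\le y/2-1$, at most $5y/2$ vertices of $W$ are split. Therefore the set $U$ of all vertices that are not whole satisfies $|U|\le5y+4d\le K/3$. It contains every $v$ with $Y_v\ne\emptyset$.

Since $G$ is $K$-trichromatic, we can greedily choose, for each $v\in U$, exactly $2-|Y_v|$ edges from $v$ to $V\setminus U$ with distinct colors not in $Y_v$, in such a way that all the ends outside $U$ are distinct. Match the fillers of each $v\in U$ to its remaining ports outside $Y$. We obtain a matching of $\hat G-Y$ that covers every node of $U$ not in $Y$. Every odd component other than $Q^*$ consists of such nodes, so it sends a matching edge to $X\setminus Y$. Hence $o(X)\le|X|-y+1$, contrary to \eqref{eq:Tutte}.
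\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:converse}}\label{sec:proof}
Lo \cite{Lo} covered most vertices by one PC path and absorbed that path into a short cycle. Under our hypotheses there may be no short connecting paths. Instead, we prepare a bounded number of edges that can be attached to almost any path end, and Lemma \ref{lem:extend} supplies the connections between them. An exceptional path end is repaired by a rotation in the style of P\'osa. The idea of making the exceptional set small relative to a minimum degree comes from the work of K\"uhn, Lapinskas, Osthus and Patel \cite{KLOP} on tournaments.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Put $N=3t+7$ and $\varepsilon=1/2000$. A quantity is \emph{bounded} if it is at most a function of $t$. We take $K$ large compared with $d$ and with all bounded quantities below. Suppose that $(b)$ and $(c)$ fail. Let $F$ be a PC linear forest with at most $t$ edges and, without loss of generality, no isolated vertices.

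We enlarge $F$ step by step to a PC linear forest $F^*$ of bounded size. A vertex is \emph{new} as long as it is not in the forest built so far. Since $G$ is $K$-trichromatic, every vertex is at all times joined to new vertices in at least three colors. Also $n>K$, and every port has degree greater than $K$.

To \emph{add a hook} at a new vertex $q$ means to add an edge from $q$ to another new vertex. If this edge has color $\lambda$, the port $(q,\lambda)$ is the \emph{hook}. We maintain a set $A$, initially $V$, such that
\[
z\ne q\quad\text{and}\quad col(qz)\ne\lambda\qquad\text{for every hook }(q,\lambda)\text{ and every }z\in A .
\]
At most one color occurs on more than half of the edges from $q$ to $A$. So there are two choices of $\lambda$, each of which lets us keep at least $(|A|-1)/2$ vertices of $A$. We always make one of these two choices. This leaves us free to arrange either that $\lambda$ differs from a given color, or that at most half of a given set of edges at $q$ have color $\lambda$.

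A port is \emph{good} if it is joinable to at least $N$ hooks, and \emph{bad} otherwise.

\begin{claim}\label{cl:hooks}
A bounded number of hooks can be added so that the following holds, where $V_0$ is the set of vertices that are still new afterwards. There are an integer $k>K$, a color $\theta$ and sets $T,L\subseteq V$ such that every bad port $(w,\kappa)$ has $w\in T$, or has $w\in L$ and $\kappa=\theta$. Moreover, one of the following holds.
\begin{itemize}
\item[(A)] $L=\emptyset$, $|T|\le k/10$, and every port $(w,\kappa)$ with $w\in V_0$ and $\kappa\ne\theta$ has degree at least $k$.
\item[(B)] $|L|\ge k/20$, $|T|\le4\varepsilon k$, and every $w\in V_0$ is joined in color $\theta$ to all but at most $\varepsilon k$ vertices of $L\setminus\{w\}$.
\end{itemize}
\end{claim}
\begin{proof}
We add the hooks in three rounds.

\emph{First round.} For $i=1,\dots,2N$, choose a port $(q_i,\alpha_i)$ of minimum degree among those whose vertex is new and whose color occurs fewer than $N$ times among $\alpha_1,\dots,\alpha_{i-1}$. Add a hook at $q_i$ whose color is not $\alpha_i$.

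The degrees of the chosen ports are non-decreasing. Let $k$ be the last of them, so $k>K$. At most one color occurs $N$ times among $\alpha_1,\dots,\alpha_{2N-1}$. Call it $\alpha$, or let $\alpha$ be arbitrary if there is none. Then
\begin{equation}\label{eq:deg}
\text{every port $(w,\kappa)$ with $w$ new and $\kappa\ne\alpha$ has degree at least $k$.}
\end{equation}
Let $U$ be the set of vertices $w$ such that $w=q_i$ or $col(q_iw)\ne\alpha_i$ for some $i$. Then $|U|\le2N(k+1)\le4Nk$. If $w\notin U$, the port $(w,\kappa)$ is joinable to the $i$th hook whenever $\alpha_i\ne\kappa$, and there are at least $N$ such $i$. So all ports at vertices outside $U$ are good.

\emph{Second round.} Let $a(w)$ be the number of hooks $(q,\lambda)$ with $q\ne w$ and $col(qw)\ne\lambda$. Let $W=\{w:a(w)<2N\}$, and note that $W\subseteq U$. While $|W|>\varepsilon k$, take any new vertex $q$ and add a hook at $q$ that increases $a(w)$ for at least half of the vertices $w\in W\setminus\{q\}$. The sum $\sum_{w\in W}(2N-a(w))$ starts at no more than $8N^2k$ and drops by at least $\varepsilon k/4$ each time. So the round has at most $32N^2/\varepsilon$ steps.

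Fix $W$ as it is at the end of this round. If $w\notin W$ and $(w,\kappa)$ is bad, then more than half of the hooks counted by $a(w)$ satisfy $col(qw)=\kappa$. Hence each vertex outside $W$ has at most one bad port.

\emph{Third round.} Let $\mathcal B$ be the current set of bad ports at vertices outside $W$, so $|\mathcal B|\le4Nk$. Suppose that some new vertex $q$ satisfies $col(qw)\ne\kappa$ for more than $\varepsilon k$ ports $(w,\kappa)\in\mathcal B$ with $w\ne q$. Then add a hook at $q$ that is joinable to at least half of these ports. A port leaves $\mathcal B$ once it is joinable to $N$ hooks, so this can happen at most $8N^2/\varepsilon$ times. When it no longer happens,
\begin{equation}\label{eq:stop}
\bigl|\{(w,\kappa)\in\mathcal B:\ w\ne q,\ col(qw)\ne\kappa\}\bigr|\le\varepsilon k\qquad\text{for every }q\in V_0 .
\end{equation}

Let $\mathcal B_0$ consist of the ports of $\mathcal B$ at vertices of $V_0$, and put $b=|\mathcal B_0|$. Let $\rho$ be a most frequent color in $\mathcal B_0$, and let $L_0=\{w:(w,\rho)\in\mathcal B_0\}$. At least $b(b-|L_0|)/2$ pairs $\{(w,\kappa),(w',\kappa')\}\subseteq\mathcal B_0$ have $\kappa\ne\kappa'$. For each such pair, $col(ww')$ differs from $\kappa$ or from $\kappa'$. By \eqref{eq:stop}, there are at most $b\varepsilon k$ such pairs. Hence $b-|L_0|\le2\varepsilon k$.

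Let $T_0$ consist of $W$, of $V\setminus V_0$, and of the vertices of those ports of $\mathcal B_0$ whose color is not $\rho$. Since $|V\setminus V_0|$ is bounded, $|T_0|\le4\varepsilon k$. If $|L_0|<k/20$, take $\theta=\alpha$, $T=T_0\cup L_0$ and $L=\emptyset$. Then (A) holds by \eqref{eq:deg}. Otherwise take $\theta=\rho$, $T=T_0$ and $L=L_0$. Then (B) holds by \eqref{eq:stop}.
\end{proof}

Let $r$ be the number of hooks. Extend each path of $F$ at one end by an edge to a new vertex, choosing a color different from $\theta$ and from the color of the preceding edge. Call the resulting ports \emph{loose}.

The next claim provides the ports that will dispose of unused hooks. We call them \emph{links}.

\begin{claim}\label{cl:links}
For either $m\in\{2r+2,2r+3\}$, we can add $m$ disjoint edges on new vertices and select one port of each, so that these $m$ links are pairwise joinable and every hook is joinable to at least $r+1$ of them.
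\end{claim}
\begin{proof}
We have $|A|\ge n/2^r-1$. Choose a large but bounded ordered set of new vertices in $A$. For each of its vertices $z$, choose three edges from $z$ to further new vertices, with distinct colors $\mu_1(z),\mu_2(z),\mu_3(z)$. We may take all these stars to be disjoint. The \emph{index at $z$} of an edge $zu$ is the number $i$ with $col(zu)=\mu_i(z)$, or $0$ if there is no such $i$.

By the pigeonhole principle and Ramsey's theorem, there is a subset of $m$ vertices with two properties. First, for each hook $(q,\lambda)$, the index of $zq$ at $z$ is the same number $i_q$ for all $z$ in the subset. Second, there are $g,h\in\{0,1,2,3\}$ such that for all $z<z'$ in the subset, the edge $zz'$ has index $g$ at $z$ and index $h$ at $z'$.

If $g$ and $h$ are both nonzero, then any $z_1<z_2<z_3$ in the subset satisfy
\[
\mu_h(z_2)=\mu_g(z_1)=\mu_h(z_3)=\mu_g(z_2),
\]
so $g=h$. Thus there are always two distinct numbers $j,j'\in\{1,2,3\}\setminus\{g,h\}$. At $r+1$ vertices $z$ of the subset, add the chosen edge of color $\mu_j(z)$. At the others, add the chosen edge of color $\mu_{j'}(z)$. The ports at the vertices $z$ are the links, and they are pairwise joinable. One of $j,j'$ differs from $i_q$. Since all the vertices $z$ lie in $A$, the hook $(q,\lambda)$ is joinable to every link formed with that number.
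\end{proof}

This completes the construction of $F^*$. Each of its components has exactly one distinguished port, which is a hook, a link or a loose port. Choose $m$ in Claim \ref{cl:links} so that the number of components is even.

Let $Y$ consist of the ports $(v,col(e))$ for all edges $e$ of $F^*$ and both ends $v$ of $e$, together with one further port at the vertex of each distinguished port. Then $|Y|$ is even and bounded. Add to $F^*$ the subgraph given by Lemma \ref{lem:extend}. We obtain a PC graph in which the vertices of the distinguished ports have degree $1$ and all other vertices have degree $2$.

Every component of $F^*$ lies on a path of this graph, so all its cycles lie in $V_0$. If there are any cycles, use Lemma \ref{lem:path} to replace them by one path whose end edges do not have color $\theta$. Call the two ports of this path loose as well.

Let a \emph{path system} be a spanning PC linear forest that contains $F^*$ and has no isolated vertices. We now have a path system whose ports are the hooks, the links, and at most $t+2$ loose ports. Each loose port has its vertex in $V_0$ and a color different from $\theta$.

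\begin{claim}\label{cl:rotate}
Let $\mathcal P$ be a path system with a bounded number of paths, and let $(w,\kappa)$ be one of its ports, with $w\in V_0$ and $\kappa\ne\theta$. Then there is a path system with the same ports as $\mathcal P$, except that $(w,\kappa)$ is replaced by at most three good ports.
\end{claim}
\begin{proof}
Let $T^+$ be the union of $T$, $V(F^*)$ and the set of endvertices of $\mathcal P$. Put $\tau=|T^+|$. Then $\tau<k/9$ in case (A), and $\tau\le5\varepsilon k$ in case (B). Call a vertex $z$ \emph{free} if neither $z$ nor a neighbor of $z$ in $\mathcal P$ lies in $T^+$, and $z$ is not within distance $6\tau$ of $w$ in $\mathcal P$. At most $9\tau$ vertices are not free.

We seek a free vertex $z$ and an edge $zz'$ of $\mathcal P$ such that:
\begin{itemize}
\item[(i)] $col(wz)$ differs from $\kappa$ and from the color of the other edge of $\mathcal P$ at $z$;
\item[(ii)] the port created at $z'$ by deleting $zz'$ is good.
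\end{itemize}
As $z'\notin T$, condition (ii) can fail only if $z'\in L$ and the other edge of $\mathcal P$ at $z'$ has color $\theta$.

In case (A), the port $(w,\kappa)$ has degree at least $k>9\tau$. So some free vertex $z$ has $col(wz)\ne\kappa$. Let $zz'$ be the edge of $\mathcal P$ at $z$ with color $col(wz)$ if there is one, and either edge at $z$ otherwise. Then (i) holds, and (ii) holds because $L=\emptyset$.

In case (B), let $L'$ be the set of free vertices $z\in L$ with $col(wz)=\theta$. Then $|L'|\ge|L|-46\varepsilon k>|L|/2$. If some $z\in L'$ lies on an edge $zz'$ of $\mathcal P$ of color $\theta$, this edge satisfies (i) and (ii). Otherwise all $2|L'|$ choices of $z\in L'$ and of an edge $zz'$ of $\mathcal P$ satisfy (i). If such a choice violates (ii), then $z'\in L\setminus L'$, and $zz'$ is the only edge of $\mathcal P$ at $z'$ whose color is not $\theta$. So at most $|L\setminus L'|<2|L'|$ choices violate (ii).

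In both cases, delete $zz'$ and add $wz$. The result is PC, and $(w,\kappa)$ has been replaced by a good port at $z'$. If there is no cycle, we are done. Otherwise there is exactly one cycle $C$, formed by $wz$ and the segment of $\mathcal P$ from $w$ to $z$. It has more than $6\tau$ edges.

At least a third of the edges of $C$ have no neighboring edge of color $\theta$ on $C$. Indeed, the edges of color $\theta$ all have this property, and each of them destroys it for at most two other edges. At most $2\tau$ edges of $C$ meet $T^+$, so some edge with this property avoids $T^+$. Deleting it turns $C$ into a path with two good ports. No deleted edge belongs to $F^*$, and no vertex has become isolated.
\end{proof}

Apply Claim \ref{cl:rotate} to each loose port in turn. We obtain a path system whose ports are the hooks, the links, and at most $3t+6$ further ports, all good. We finish by joining ports, always on different paths.

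First, join each of the further ports to a hook. Such a port is joinable to at least $N=3t+7$ hooks. At most $3t+5$ of them have been used, and at most one is the other port of its own path, so a suitable hook remains.

Next, join each unused hook to a link. The hook is joinable to at least $r+1$ links. At most $r-1$ of them have been used, and at most one lies at the other end of its path.

All remaining ports are now links, so they are pairwise joinable. Concatenate the paths into one and join its two ports. This gives a PC Hamilton cycle containing $F$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:converse}]
We first show that every normal set $X$ with $\sigma(V)\le s$ satisfies
\begin{equation}\label{eq:few}
|Z|+|J|\le4s+2 .
\end{equation}
Suppose not. Then there are $2s+1$ disjoint pairs of vertices, each contained in $Z$ or in $J$. For a pair in $J$, take the edge joining it. For a pair $\{z,z'\}\subseteq Z$, take a PC path $uzz'u'$ with $col(uz)\ne f(z)$ and $col(z'u')\ne f(z')$. Since $G$ is $K$-trichromatic, all these paths can be chosen to be disjoint. They have at most $6s+3$ edges in total, so they lie in a PC $2$-factor. Consider a corresponding perfect matching of $\hat G$.

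A pair in $J$ gives a matching edge inside $X$. For a pair in $Z$, each of the ports $(z,f(z))$ and $(z',f(z'))$ is matched either along $zz'$ or to a filler of its own vertex. If both are matched along $zz'$, we again have a matching edge inside $X$. Otherwise both are matched into the same component; when neither is matched along $zz'$, this is because $zz'$ is inner.

So each pair gives two nodes of $X$ that are matched to each other or into a common component, and different pairs give different nodes. Every odd component has at least one node matched to $X$. It follows that $|X|\ge o(X)+2s+1$, contrary to $\sigma(V)\le s$. This proves \eqref{eq:few}.

Now let $|S|\le s$, and suppose that $D$ is a degenerate set of $G-S$ with map $f$. Let $X$ consist of all ports of $S$ and the ports $(z,f(z))$ for $z\in D$. Then $X$ is normal, $J=S$, $Z=D$, and all other vertices are whole. No inner edge meets $D$, so $\sigma(V)=|S|$. By \eqref{eq:few}, $|S\cup D|\le4s+2$. But at any $z\in D$, every edge whose color is not $f(z)$ ends in $S\cup D$. This is impossible in a $K$-trichromatic graph.

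Finally, suppose that $G-S$ has no PC $2$-factor. By Tutte's theorem and Lemma \ref{lem:normal}, the auxiliary graph of $G-S$ has a normal set with $\sigma(V\setminus S)\le-1$. Adding all ports of $S$ gives a normal set for $\hat G$ with $\sigma(V)\le s-1$. By \eqref{eq:few}, every vertex of $P$ sees at least three colors in $G[P]$. Then \eqref{eq:val} gives $\sigma(V\setminus S)\ge\sigma(P)\ge-1/2$, a contradiction.
\end{proof}

\end{document}
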